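# Degrees-of-Freedom of the MIMO K-Way Channel with Node- and Link-Intermittency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $K$ full-duplex nodes with $M$ antennas each, all of which have messages for one another. In every time slot, node $i$ is active with probability $\tau_i$ and each link is available with probability $p$. The nodes learn this state one slot late. For all values of the parameters and almost all constant channel matrices, we determine the entire degrees-of-freedom (DoF) region up to a universal constant factor. For large networks with light loads, the characterization is asymptotically exact. In particular, if $\tau_i=\tau$ and $\lambda=p\tau$, the sum-DoF is $(1+o(1))MK\tau/\ln(1/\lambda)$ as $\lambda\to0$ and $K\lambda\to\infty$. In this regime non-adaptive encoding achieves only $\Theta(MK\tau\lambda)$, while knowledge of the current state would give $\Theta(MK\tau)$. Adaptation therefore yields an unbounded sum-DoF gain, but cannot remove a logarithmic loss. The main tool is a converse that orders the receivers by random clocks and holds for all channel matrices.

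## I. Introduction

In a multi-way network every node is a source, a destination and a potential relay. When nodes and links drop in and out, a sender does not know who is listening, and a receiver does not know in advance who will interfere. We ask how much communication survives in such a network, and how much of it requires encoders that adapt to the past.

### A. The K-Way Channel with Intermittency

Neu, Chaaban, Sezgin and Alouini [1] studied these questions for three nodes, one of which is intermittent. They determined the sum-DoF and showed that non-adaptive encoding achieves it, although adaptation enlarges the DoF region. They named the limits of intermittent many-to-many networks as the underlying challenge, and left link-intermittency open. We consider any number of nodes, all of which may be intermittent, together with intermittent links.

### B. Earlier Work

Without intermittency, the sum-DoF of the single-antenna $K$-way channel is about $K/2$, as shown by Cadambe and Jafar [2]. With delayed knowledge of an on-off state, exact results are known for small networks, such as two-user interference channels [3] and the three-node erasure network [4]. They are also known for one sender with many statistically identical receivers [5], [6].

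Niesen [7] approximated the capacity region of dense networks without intermittency by per-node constraints, up to a logarithmic factor. Kannan and Viswanath [8] approximated several classes of networks, including erasure networks with feedback, by the cut-set bound up to polylogarithmic factors. We know of no earlier constant-factor characterization for intermittent networks of arbitrary size with interference. In our model the cut-set bound itself is off by an unbounded factor.

The usual converse for delayed state information [5], [6], [9] compares receivers whose channels look alike to the sender. Here the channel matrices are known, so the senders can align or zero-force at chosen receivers. Giving each receiver the signals of its senders separately restores the symmetry. However, it also multiplies the receiver's dimension by the number of senders it hears, so a different argument is needed.

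### C. Scope of this Work

The new elements are the characterization itself, the random-clock converse (Section IV-B), and the grouping of receivers that matches it (Appendix B). The scheme is assembled from known components:

- alignment for X networks [10], in its form for constant channels and groups of receivers [11], [12];
- erasure coding with feedback [5], [6];
- two-hop routing through random relays [13], [14].

A similar separation into an alignment layer and a coded multicast layer was used for caching in [15].

Our general result is an approximation with a large, unoptimized constant. It is exact only in the asymptotic regime of Theorem 2. Unlike [1], we assume equal numbers of antennas.

### D. Outline and Overview of Results

Section II gives the model and Section III the results. Section IV presents the scheme and the upper bounds for the DoF region. Section V derives the sum-DoF and the gain from adaptation. Section VI concludes.

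### E. Notation

We write $[K]=\{1,\dots,K\}$, $B+j=B\cup\{j\}$ and $\tau(B)=\sum_{j\in B}\tau_j$. Variables indexed by a set denote tuples, and $\log$ has base 2. At signal-to-noise ratio $\rho$, data of *size* $x$ consist of $x\log\rho$ bits. Constants in $\Theta(\cdot)$ are universal.

## II. Prerequisites and System Model

### A. Erasure Broadcasting and Diophantine Approximation

We use two published results.

**Lemma 1** ([5, Props. 1 and 4], see also [6]). *A sender broadcasts one packet per slot to $k$ receivers. The set of receivers reached is i.i.d. over slots, has a permutation-invariant law, and is announced to everyone after each slot. Let $\pi_l>0$ be the probability that at least one of $l$ given receivers is reached. If packets are long enough, $n$ private packets for each receiver can be delivered in $(1+o(1))\,n\sum_{l=1}^k1/\pi_l$ slots, with vanishing error probability as $n\to\infty$.*

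**Lemma 2** ([16, Thm. 1.1]). *Let $f_1,\dots,f_D$ be distinct monomials in several complex variables. At almost every point there is $c>0$ such that*
$$\Big|\sum_k a_kf_k\Big|\ge c\,\big(\max_k|a_k|\big)^{-(D-1)/2}\qquad\text{for all nonzero }a\in\mathbb Z^D .$$

Indeed, the cited theorem shows that $(f_2/f_1,\dots,f_D/f_1)$ has Diophantine exponent $(D-2)/2$ almost everywhere.

### B. The MIMO K-Way Channel with Intermittency

There are $K\ge2$ nodes with $M$ antennas each. The state $S$ of a slot consists of activity indicators $A_i\sim\operatorname{Bern}(\tau_i)$ and link indicators $E_{ij}=E_{ji}\sim\operatorname{Bern}(p)$, where $\tau_i,p\in(0,1]$. All indicators are independent, also across slots. Node $j$ *hears* node $i$ if $A_iA_jE_{ij}=1$. It receives
$$Y_j=\sum_{i\ne j}A_iA_jE_{ij}\,H_{ij}X_i+Z_j ,$$
where the $Z_j\sim\mathcal{CN}(0,I_M)$ are independent. Each node has average power $\rho$. The matrices $H_{ij}\in\mathbb C^{M\times M}$ are constant and known to everyone. "Almost all" refers to Lebesgue measure on their entries. The case $K=3$, $p=\tau_2=\tau_3=1$ is the channel of [1] with equal numbers of antennas.

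Node $i$ has an independent uniform message $W_{ij}$ for each $j\ne i$. As in [1], an *adaptive* encoder forms its input in slot $\ell$ from its messages, its past outputs $Y_i^{\ell-1}$ and the past states $S^{\ell-1}$. A *non-adaptive* encoder uses only its messages. Decoders use their own messages, their own outputs and the whole state sequence.

Let $\mathcal C(\rho)$ be the capacity region under adaptive encoding. The DoF region $\mathcal D$ consists of all $d=(d_{ij})\ge0$ such that, for all weights $w_{ij}\ge0$,
$$\sum w_{ij}d_{ij}\le\limsup_{\rho\to\infty}\ \sup_{R\in\mathcal C(\rho)}\frac{\sum w_{ij}R_{ij}}{\log\rho}.$$
The sum-DoF is $d_{\rm sum}=\max_{d\in\mathcal D}\sum d_{ij}$.

## III. Main Results

Put
$$\mu=\tau([K]),\qquad q=\min\{1,p\mu\},\qquad \nu=\max\{1,p\mu\},\qquad c_j=Mq\tau_j ,$$
so that $q\nu=p\mu$. An active node hears at most $p\mu$ nodes on average. For a tuple $d$, the outgoing and incoming *loads* of node $j$ are
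$$\alpha_j=\frac1{c_j}\sum_{i\neq j}d_{ji},\qquad \beta_j=\frac1{c_j}\sum_{i\ne j}d_{ij}.$$
Let $\varphi(x)=xe^{-1/x}$, with $\varphi(0)=0$. This function is increasing and convex on $[0,\infty)$.

Define the convex set $\mathcal P$ of all $d\ge0$ that satisfy
$$\alpha_j\le1,\quad\beta_j\le1\qquad\text{for all }j, \tag{1}$$
$$\sum_j\varphi(\beta_j)\le\nu, \tag{2}$$
$$\sum_{l=1}^k\frac{\tau_{j_l}\beta_{j_l}}{\tau_{j_1}+\dots+\tau_{j_l}}\le\nu\qquad\text{for all sequences of distinct nodes }j_1,\dots,j_k. \tag{3}$$

**Theorem 1 (DoF Region).** *For all $K,M,p,\tau_1,\dots,\tau_K$ and almost all channel matrices,*
$$2^{-16}\,\mathcal P\subseteq\mathcal D\subseteq4\,\mathcal P .$$
*The second inclusion holds for all channel matrices.*

*Proof.* See Sections IV-A and IV-B. ∎

The constraints (1) are cut-set bounds. Constraint (2) has the following meaning. Alignment creates about $\nu$ parallel streams, and a node with incoming load $\beta$ can share its stream with about $e^{1/\beta}$ others.

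Constraint (3) matters when the $\tau_j$ are spread over many orders of magnitude. For example, let $p=1$ and $\tau_j=2^{-j}$. Then (3) limits a common incoming load to $2/K$, whereas (2) would allow about $1/\ln K$.

In a large network with few kinds of nodes and light loads, (2) alone is the answer, and the constant factor disappears.

**Theorem 2 (Asymptotically Exact DoF Region).** *For each $\varepsilon\in(0,1)$ there is $\delta>0$, depending only on $\varepsilon$, such that the following holds for almost all channel matrices and every $d\ge0$ whose loads are all at most $\delta$.*

*(a) If $d\in\mathcal D$, then $\sum_j\varphi((1-\varepsilon)\beta_j)\le\nu$.*

*(b) If $\sum_j\varphi(\beta_j)\le\nu$ and the pairs $(\tau_j,\beta_j)$ take at most $\delta\nu$ distinct values, then $(1-\varepsilon)d\in\mathcal D$.*

*Proof.* See Section IV-C. ∎

**Theorem 3 (Sum-DoF and Necessity of Adaptation).** *Let $\tau_j=\tau$ for all $j$, and put $\lambda=p\tau$ and $N=\min\{K,1/\lambda\}$. For almost all channel matrices, the sum-DoF is as in Table I. Moreover, under adaptive encoding,*
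$$d_{\rm sum}=(1+o(1))\,\frac{MK\tau}{\ln(1/\lambda)}\qquad\text{as }\lambda\to0\text{ and }K\lambda\to\infty .$$

*Proof.* See Section V. ∎

**Table I: Sum-DoF for equal activity probabilities**

| Encoders use | Sum-DoF |
|---|---|
| Their messages only (non-adaptive) | $\Theta(MK\tau\lambda)$ |
| Also past states and outputs (adaptive) | $\Theta\big(MK\tau\lambda\cdot N/(1+\ln N)\big)$ |
| Also the current state | $\Theta(MK\tau\lambda\cdot N)$ |

The sum-DoF optimality of non-adaptive encoding found in [1] thus fails in larger networks, by the unbounded factor $\Theta(N/(1+\ln N))$. The delay of one slot costs the factor $\Theta(1+\ln N)$, which no relaying or alignment can recover. Node- and link-intermittency enter both factors only through the product $p\tau$.

## IV. The DoF Region

### A. An Adaptive Scheme Based on Alignment, Relaying and Erasure Coding

Each source first spreads its data over whichever nodes hear it. This is efficient because any listener will do. All nodes then deliver the data they hold, using overheard packets as side information.

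#### 1) Modulation

**Lemma 3.** *For almost all channel matrices the following holds. Let $\mathcal G_1,\dots,\mathcal G_m$ be disjoint sets of nodes, let $L\ge1$ be an integer, and let $\varepsilon>0$. In one slot, each node can send $m$ packets of size $(1-\varepsilon)M/(L+m)$ so that a node in $\mathcal G_\sigma$ that hears at most $L$ nodes recovers the $\sigma$-th packet of each of them. The error probability tends to zero as $\rho\to\infty$, uniformly over packets and states.*

The proof is in Appendix A. We call $\sigma$ a *stream* and $\mathcal G_\sigma$ its *listeners*.

It now suffices to describe protocols for packets, and we allow them public coins. Suppose that, with error-free demodulation, a protocol delivers messages of sizes $nd_{ij}$ in $(t+o(1))n$ slots with probability tending to one. Then $d/t\in\mathcal D$, for the following reason.

The number of packets does not depend on $\rho$. Taking first $n$ and then $\rho$ large therefore makes the total error probability smaller than any $\varepsilon$, and the coins can be fixed at a good value. Independent repetitions give each message a memoryless channel. By Fano's inequality its mutual information is at least $(1-\varepsilon)nd_{ij}\log\rho-1$, and random outer codes achieve these rates.

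#### 2) Selection of a Listener

Call a set $g$ of nodes *light* if $p\tau(g)\le2$. Any set $g$ splits into at most $p\tau(g)+1$ light sets: fill a set until $p$ times its total activity exceeds one, and then start the next.

In the rest of Section IV-A we take $L=\lceil4\nu\rceil$ and $m\le2\nu$. Then $L+m\le7\nu$, so Lemma 3 provides packets of size $M/(8\nu)$.

**Lemma 4.** *Let $g$ be a light set of listeners of one stream, and let $i$ be any node. From the state of a slot and public coins, one can select at most one node of $g\setminus\{i\}$ so that $j$ is selected with probability exactly $p\tau_i\tau_j/16$. The selected node recovers the packet that $i$ sends on this stream.*

*Proof.* Mark each member of $g$ independently with probability $1/8$. Node $j$ is marked and hears $i$ with probability $p\tau_i\tau_j/8$. Condition on this event.

The probability that another marked member hears $i$ is at most $p\tau(g)/8\le1/4$. By Markov's inequality, the probability that $j$ hears $L$ or more further nodes is at most $p\mu/L\le1/4$. Call $j$ a candidate if neither happens.

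There is at most one candidate, and it is $j$ with probability at least $p\tau_i\tau_j/16$. Discarding candidates at random gives equality. ∎

Since $p/\nu=q/\mu$, the selected packets carry data from $i$ to $j$ at the rate
$$\frac{p\tau_i\tau_j}{16}\cdot\frac{M}{8\nu}=\frac{c_i\tau_j}{128\,\mu}. \tag{4}$$

#### 3) Spreading

Split $[K]$ into at most $p\mu+1\le2\nu$ light sets, and give each its own stream. Source $i$ keeps a fraction $\tau_i/\mu$ of each of its messages and assigns a fraction $\tau(g\setminus\{i\})/\mu$ to each set $g$. It repeats each assigned packet until a member of $g$ is selected, and that member stores the packet.

By (4) and the law of large numbers, this takes
$$\big(128\max_i\alpha_i+o(1)\big)\,n \tag{5}$$
slots. Afterwards each node $r$ holds a fraction $\tau_r/\mu+o(1)$ of every message. Its data for destination $j$ thus have size $n\beta_jc_j\tau_r/\mu+o(n)$. Everyone knows from the states and coins who holds which packet.

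#### 4) Delivery

Let $\hat\tau_j$ be $\tau_j$ rounded down to a power of two. For a nonempty set $g$, define
$$\hat\tau_{\min}(g)=\min_{j\in g}\hat\tau_j,\qquad k(g)=\frac{\hat\tau(g)}{\hat\tau_{\min}(g)},\qquad \operatorname{cost}(g)=\big(1+\ln k(g)\big)\max_{j\in g}\beta_j .$$
The cost does not increase on passing to a subset.

**Lemma 5.** *Using one stream, all nodes can simultaneously deliver their data for a light set $g$ in $(256\operatorname{cost}(g)+o(1))n$ slots.*

*Proof.* Fix a sender $r$. Up to $o(n)$, it holds $8np\tau_r\tau_j\beta_j$ packets for $j\in g\setminus\{r\}$. Replace $j$ by $\hat\tau_j/\hat\tau_{\min}(g)$ virtual receivers, and divide its packets equally among them. There are at most $k(g)$ virtual receivers, and each needs at most $16np\tau_r\hat\tau_{\min}(g)\beta_j$ packets.

Whenever Lemma 4 selects $j$, hand the packet to one of its virtual receivers at random. Discard packets at random so that each virtual receiver is reached with probability exactly $\pi_1=p\tau_r\hat\tau_{\min}(g)/16$. At most one is reached per slot, so the law is permutation-invariant and $\pi_l=l\pi_1$. Lemma 1 gives the claim, since $\sum_{l\le k}1/l\le1+\ln k$. ∎

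#### 5) Achievable DoF Region

**Lemma 6.** *If $d\in\mathcal P$, the nodes with $\beta_j>0$ can be partitioned into light sets, each of cost at most $12$, whose total cost is at most $208\nu$.*

The proof is in Appendix B. Assign these sets one by one to $\lceil\nu\rceil$ streams, always choosing the stream with the smallest total cost so far. Every stream ends with total cost at most $220$. Serve the sets of each stream in turn.

By (1), (5) and Lemma 5, the protocol takes at most $(128+256\cdot220+o(1))n<2^{16}n$ slots. This proves $2^{-16}\mathcal P\subseteq\mathcal D$.

### B. Upper Bounds

In this subsection the channel matrices are arbitrary. Node $j$ is connected to some other node with probability at most $\tau_jq$. The cut-set bounds around $j$ [17] therefore show that every $d\in\mathcal D$ satisfies (1).

#### 1) Setup

Fix a set $J$ of nodes. Keep only the messages from outside $J$ into $J$, and freeze the others at a value that does not increase the average error probability. For $j\in J$, let $W_j$ collect the remaining messages for $j$, and let $r_j$ be its rate. Nodes in $J$ may still relay, but their inputs are now functions of their own past outputs and the past states.

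Let $T$ be a uniformly random slot of a code of length $n$. From now on $X_i,Y_j,S$ refer to slot $T$. For $B\subseteq J$, put
$$U_B=(T,\,W_B,\,Y_B^{T-1},\,S^{T-1}).$$

Choose $\kappa>0$ such that $\kappa\sum_iH_{ij}H_{ij}^{\mathsf H}\preceq I_M$ for all $j$. Let $E_i'\sim\operatorname{Bern}(p)$ and $\tilde Z_i\sim\mathcal{CN}(0,\kappa I_M)$ be independent of everything else, and append the $E_i'$ to $S$. Define the *probe*
$$V=(X_i+\tilde Z_i:\ A_iE'_i=1).$$
This is what an additional, always active receiver would see if it could separate the senders.

For a noisy observation, let $\hbar$ be its differential entropy minus the entropy of its noise. This quantity obeys the chain rule and decreases under conditioning. It is nonnegative when the conditioning is independent of that noise. Define
$$G(B)=\hbar(Y_B\mid U_B,S),\qquad F(B)=\hbar(V\mid Y_B,U_B,S),$$
$$\Delta(B,j)=G(B)-\hbar(Y_B\mid U_{B+j},S).$$
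All three are nonnegative, $F$ is nonincreasing, and $G(\emptyset)=0$.

The current state is independent of the current inputs. The Gaussian entropy bound therefore gives
$$G(\{j\})\le Mq\tau_j\log\rho+O(1),\qquad F(\emptyset)\le Mp\mu\log\rho+O(1). \tag{6}$$
Here and below, $O(1)$ is independent of $n$ and $\rho$, and $o(1)$ vanishes as $n\to\infty$.

#### 2) One Receiver at a Time

The next lemma splits the rate of a node into two parts. One is what the nodes in $B$ overhear. The other is what the node's own current output adds, and it is charged to the probe at the discount $\tau_j$.

**Lemma 7.** *For $B\subseteq J$ and $j\in J\setminus B$,*
$$r_j\le\Delta(B,j)+\tau_j\big[F(B)-F(B+j)\big]+o(1).$$

*Proof.* Put $C=(U_B,Y_j^{T-1})$, so that $(C,W_j)=U_{B+j}$. Give $W_B$ and $Y_B^n$ to node $j$. Fano's inequality, the chain rule over slots, and the independence of each state from the past yield
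$$r_j\le I(W_j;Y_B\mid C,S)+I(W_j;Y_j\mid Y_B,C,S)+o(1).$$
The first term is at most $\Delta(B,j)$, because $C$ contains $U_B$.

For the second term, note that the inputs of the nodes in $B+j$ are functions of $C$. Remove their contributions from $Y_B$, $Y_j$ and $V$, and mark the results by $\circ$. These involve only senders in $\mathcal O=[K]\setminus(B+j)$. Neither $Y_B^\circ$ nor $V^\circ$ depends on $A_j$ or on $(E_{ij})_{i\in\mathcal O}$.

If $A_j=0$, then $Y_j^\circ$ is pure noise. If $A_j=1$, we may replace $(E_{ij})_{i\in\mathcal O}$ by $(E_i')_{i\in\mathcal O}$ in $Y_j^\circ$ without changing the mutual information. After this replacement, $Y_j^\circ$ can be simulated from $V^\circ$ by applying the matrices $H_{ij}$, summing, and adding independent Gaussian noise. The choice of $\kappa$ makes this possible. By data processing,
$$I(W_j;Y_j\mid Y_B,C,S)\le\tau_j\,I(W_j;V^\circ\mid Y_B^\circ,C,S)=\tau_j\,I(W_j;V\mid Y_B,C,S).$$
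The last mutual information equals $\hbar(V\mid Y_B,C,S)-\hbar(V\mid Y_B,U_{B+j},S)$. This is at most $F(B)-F(B+j)$. ∎

#### 3) Random Clocks

We now add the receivers in random order. This randomness takes the place of a symmetry between their channels.

**Lemma 8.** *For all $v_j\in(0,1]$,*
$$\sum_{j\in J}\frac{r_j}{\tau_j}\,v_j\Big(1+\ln\frac1{v_j}\Big)\le Mq\Big(\sum_{j\in J}v_j+\nu\Big)\log\rho+O(1)+o(1).$$

*Proof.* Put $w_j=v_j/\tau_j$. Give each $j\in J$ an independent clock that rings at a time uniform on $[0,1/w_j]$. Let $B(t)$ be the set of nodes whose clocks have rung by time $t$, and let $B_j(t)=B(t)\setminus\{j\}$. Expectations below are over the clocks, and $\sum'$ denotes the sum over $j\in J$ with $t<1/w_j$.

For any set function $\Psi$, the function $\mathbb E\Psi(B(t))$ is continuous and piecewise polynomial, with
$$\frac{d}{dt}\,\mathbb E\Psi(B(t))={\sum}'w_j\,\mathbb E\big[\Psi(B_j(t)+j)-\Psi(B_j(t))\big]. \tag{7}$$
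Taking $\Psi=F$ and integrating gives
$$\sum_jw_j\int_0^{1/w_j}\mathbb E\big[F(B_j(t))-F(B_j(t)+j)\big]\,dt=F(\emptyset)-F(J)\le F(\emptyset). \tag{8}$$

Next let $\Gamma(t)=\mathbb EG(B(t))$. By the chain rule,
$$G(B+j)-G(B)=\hbar(Y_j\mid Y_B,U_{B+j},S)-\Delta(B,j).$$
For $t<1/w_j$, node $j$ lies in $B(t)$ with probability $w_jt$, independently of $B_j(t)$. Hence
$${\sum}'w_j\,\mathbb E\,\hbar(Y_j\mid Y_{B_j(t)},U_{B_j(t)+j},S)\le\frac1t\,\mathbb E\sum_{j\in B(t)}\hbar(Y_j\mid Y_{B_j(t)},U_{B(t)},S)\le\frac{\Gamma(t)}t .$$
The first inequality adds nonnegative terms. The second is Han's inequality [17], in the form $\sum_{j\in B}h(Y_j\mid Y_{B\setminus\{j\}},\cdot)\le h(Y_B\mid\cdot)$.

Equation (7) with $\Psi=G$ now gives
$${\sum}'w_j\,\mathbb E\Delta(B_j(t),j)\le\frac{\Gamma(t)}t-\Gamma'(t)=-t\,\frac d{dt}\frac{\Gamma(t)}t .$$
The ratio $\Gamma(t)/t$ is nonnegative and tends to $\sum_jw_jG(\{j\})$ as $t\to0$. Dividing by $t$ and integrating, we obtain
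$$\sum_jw_j\int_0^{1/w_j}\mathbb E\Delta(B_j(t),j)\,\frac{dt}t\le\sum_jw_jG(\{j\}). \tag{9}$$

Finally, apply Lemma 7 with $B=B_j(t)$ and take expectations. Multiply by $w_j\min\{1/t,1/\tau_j\}$, integrate over $0<t<1/w_j$, and sum over $j$. Since $1/w_j\ge\tau_j$, the coefficient of $r_j$ is $w_j(1+\ln(1/v_j))$. Both terms on the right of Lemma 7 are nonnegative, so their total is at most the sum of (8) and (9). The claim follows from (6) and $p\mu=q\nu$. ∎

**Proposition 1.** *Every $d\in\mathcal D$ satisfies*
$$\sum_j\varphi\big((1-\theta)\beta_j\big)\le\frac\nu\theta\qquad\text{for all }\theta\in(0,1). \tag{10}$$

*Proof.* For each $J$, Lemma 8 is a linear inequality with nonnegative coefficients, so it passes to $\mathcal D$. Put each node into $J$ independently with probability $\theta$. Each message is then kept with probability $\theta(1-\theta)$. Write $x_j=(1-\theta)\beta_j$. Averaging over $J$ and dividing by $Mq$ gives
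$$\theta\sum_j\Big[x_jv_j\Big(1+\ln\frac1{v_j}\Big)-v_j\Big]\le\nu .$$
For $x_j>0$, choose $v_j=e^{-1/x_j}$, which makes the bracket equal to $\varphi(x_j)$. For $x_j=0$, let $v_j\to0$. ∎

Take $\theta=1/2$ and use $\varphi(x/2)\le\varphi(x)/2$. This shows that $d/4$ satisfies (2).

#### 4) A Permutation Bound

For (3) we adapt the degraded-channel argument of [5], [6], [9] to receivers that also relay.

**Proposition 2.** *If $d\in\mathcal D$, then $d/4$ satisfies (3).*

*Proof.* Keep the setup above. In each slot, give $b\in J$ the additional output
$$\hat Y_b=(X_i+\tilde Z_{ib}:\ b\text{ hears }i),$$
with independent noises $\tilde Z_{ib}\sim\mathcal{CN}(0,\kappa I_M)$. By the choice of $\kappa$, the true output $Y_b$ can be realized as a linear function of $\hat Y_b$ plus further independent noise. Put $\hat U_B=(U_B,\hat Y_B^{T-1})$ and $\hat G(B)=\hbar(\hat Y_B\mid\hat U_B,S)$.

For $j\in J\setminus B$, put $\hat C=(\hat U_B,Y_j^{T-1},\hat Y_j^{T-1})$. Fano's inequality gives
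$$r_j\le\hbar(\hat Y_{B+j}\mid\hat C,S)-\hat G(B+j)+o(1). \tag{11}$$
Given $\hat C$, the components sent by $B+j$ have known signals and contribute zero to $\hbar$. Apart from these, each active member of $B+j$ sees a copy of $V^\circ$, with its own link indicators and noises.

Let $f(k)$ be the value of $\hbar$ for $k$ such copies, given $\hat C$ and the indicators involved. The copies are exchangeable, so the increments $f^+(k)=f(k+1)-f(k)$ are nonnegative and nonincreasing. Also $f(0)=0$.

Let $\Sigma=\sum_{b\in B}A_b$, which is independent of $A_j$ and of the copies. Then
$$\mathbb Ef(\Sigma)\ge\sum_{b\in B}\tau_b\,\mathbb Ef^+(\Sigma-A_b)\ge\tau(B)\,\mathbb Ef^+(\Sigma),$$
where the first inequality follows from $f(k)\ge kf^+(k-1)$. Moreover, $\mathbb Ef(\Sigma)=\hbar(\hat Y_B\mid\hat C,S)\le\hat G(B)$. For nonempty $B$ we conclude that
$$\hbar(\hat Y_{B+j}\mid\hat C,S)=\mathbb Ef(\Sigma)+\tau_j\,\mathbb Ef^+(\Sigma)\le\frac{\tau(B+j)}{\tau(B)}\,\hat G(B).$$
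For $B=\emptyset$, the left side is at most $\tau_jMp\mu\log\rho+O(1)$.

Divide (11) by $\tau(B+j)$ and sum along any ordering $j_1,j_2,\dots$ of $J$. The terms $\hat G(B)/\tau(B)$ telescope, leaving
$$\sum_l\frac{r_{j_l}}{\tau_{j_1}+\dots+\tau_{j_l}}\le Mp\mu\log\rho+O(1)+o(1).$$

Now fix an ordering of $[K]$, and put each node into $J$ independently with probability $1/2$. Each message is kept with probability $1/4$, and restricting the ordering to $J$ only decreases the denominators. Averaging and dividing by $Mq$ gives (3) with $4\nu$ on the right. Shorter sequences are covered because they extend to orderings of $[K]$. ∎

This completes the proof of Theorem 1.

### C. Light Loads: Proof of Theorem 2

#### 1) Upper Bound

Take $\theta=\varepsilon/2$ in (10). For $\beta\le\delta$,
$$\varphi((1-2\theta)\beta)\le e^{-\theta/\delta}\,\varphi((1-\theta)\beta).$$
Choosing $\delta$ so that $e^{-\theta/\delta}\le\theta$ proves (a).

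#### 2) Lower Bound

It suffices to deliver the messages in $(1+O(\varepsilon))n$ slots for small $\varepsilon$, with a universal constant, and then to rescale $\varepsilon$. We take $\delta\le\varepsilon^3$. The hypothesis implies $\nu\ge1/\delta$, so $q=1$ and $\nu=p\mu$. By (5), spreading takes at most $(128\delta+o(1))n$ slots.

For delivery, consider the nodes with a given pair $(\tau,\beta)$, where $\beta>0$, and put $\lambda=p\tau$. Split them into groups of
$$k=\Big\lfloor\min\Big\{e^{(1+\varepsilon)/\beta},\ \frac{\varepsilon}{\beta\lambda}\Big\}\Big\rfloor\ge1$$
nodes and at most one smaller group. We have $1/k\le2\varphi(\beta)e^{-\varepsilon/\beta}/\beta+2\beta\lambda/\varepsilon$. If $\delta$ is small enough, the total number of groups therefore satisfies
$$m\le\delta\nu+2\nu\sup_{0<x\le\delta}\frac{e^{-\varepsilon/x}}x+\frac{2\delta\nu}\varepsilon\le\varepsilon\nu .$$
Give each group its own stream in Lemma 3, with $L=\lceil(1+\varepsilon)\nu\rceil$. Then $L+m\le(1+3\varepsilon)\nu$.

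Fix a sender $r$ and a group $g$. Say that $j\in g\setminus\{r\}$ is reached if it hears $r$ and hears at most $L$ nodes in all. The law of the reached set is permutation-invariant.

Among $l$ given members, one or more hear $r$ with probability $\tau_r(1-(1-\lambda)^l)$. Condition on $j$ being the first of them to do so. The number of other nodes heard by $j$ is then a sum of independent Bernoulli variables with total mean at most $\nu$. By Chebyshev's inequality, it is at least $L$ with probability at most $1/(\varepsilon^2\nu)\le\varepsilon$. Hence
$$\pi_l\ge(1-\varepsilon)\tau_r\big(1-(1-\lambda)^l\big)\ge(1-\varepsilon)\tau_r\,\frac{l\lambda}{1+l\lambda}.$$

Node $r$ holds data of size $n\beta M\tau\tau_r/\mu+o(n)$ for each member, and packets have size $(1-\varepsilon)M/(L+m)$. By Lemma 1, delivery takes at most
$$n\,\frac{L+m}{(1-\varepsilon)^2\nu}\,\beta\,(k\lambda+1+\ln k)+o(n)\le n\,\frac{(1+3\varepsilon)^2}{(1-\varepsilon)^2}+o(n)$$
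slots, simultaneously for all senders and groups. This proves (b). ∎

## V. Equal Activity Probabilities

We prove Theorem 3. Here $q=\lambda N$, $\nu=K/N$ and $\sum_jc_j=MK\tau\lambda N$.

### A. Adaptive Encoding

Let $\bar\beta=\sum d_{ij}/\sum_jc_j$ be the average incoming load of $d\in\mathcal D$. By (10) and convexity,
$$\varphi((1-\theta)\bar\beta)\le\frac1{\theta N}. \tag{12}$$
For $N>1$ we have $\varphi(2/\ln N)=2/(\sqrt N\ln N)>2/N$. Taking $\theta=1/2$ therefore gives $\bar\beta\le4/\ln N$. Together with $\bar\beta\le1$, this proves the upper bound in the second row of Table I.

For the lower bound, take all $d_{ij}$ equal, with all loads equal to $\beta=1/(1+\ln N)$. Then (1) holds. So does (2), since $K\varphi(\beta)=\beta\nu/e$. So does (3), since
$$1+\ln K\le(1+\ln N)(1+\ln\nu)\le(1+\ln N)\,\nu .$$
Theorem 1 now gives the lower bound.

Next let $\lambda\to0$ and $K\lambda\to\infty$, so that $N=1/\lambda$, $q=1$ and $\nu\to\infty$. For each fixed $\theta$, (12) yields $(1-\theta)\bar\beta\le(1+o(1))/\ln N$. Conversely, equal loads $\beta=1/\ln N$ tend to zero and satisfy $K\varphi(\beta)=\beta\nu\le\nu$. Theorem 2(b) thus applies eventually for every $\varepsilon$. This proves the asymptotic formula.

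### B. Non-Adaptive Encoding

Keep only the messages from outside a set $J$ into $J$. The nodes of $J$ then send known sequences.

Consider one extra receiver that is active with probability $\tau$ in each slot. When active, it sees the probe restricted to the senders outside $J$. The inputs depend on neither states nor outputs. This receiver can therefore simulate the outputs and states of any one $j\in J$, with the correct joint law with the messages. It can then run the decoder of $j$.

By the union bound, it decodes all remaining messages. Their total DoF is thus at most $M\tau\lambda(K-|J|)$. Averaging over a uniformly random $J$ bounds the sum-DoF by $2MK\tau\lambda$.

For the lower bound, split the nodes into $m=\lceil\nu\rceil$ listener sets of at most $2N$ nodes each, and use Lemma 3 with $L=\lceil4\nu\rceil$. On each stream, every sender serves the listeners in a fixed cyclic order, using an erasure code for each. By Markov's inequality, a packet reaches its destination with probability at least $3\tau\lambda/4$. Every message thus achieves
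$$d_{ij}\ge\frac{3\tau\lambda}4\cdot\frac M{8\nu}\cdot\frac1{2N}=\frac{3M\tau\lambda}{64K},$$
which proves the first row of Table I.

### C. Knowledge of the Current State

The cut-set bounds (1) still hold, so the sum-DoF is at most $\sum_jc_j$. Each sender can now compute the selection of Lemma 4 before transmitting and address its packet to the selected node. By (4), this achieves $d_{ij}=c_i/(128K)$ for all $i\ne j$. The sum is at least $\sum_jc_j/256$, which proves the last row of Table I. ∎

## VI. Conclusion

We characterized the DoF region of the $K$-way channel with independent node- and link-intermittency up to a universal factor, and asymptotically exactly for large networks with light loads. With equal activity probabilities, adaptation to past states recovers all but a logarithmic factor of the sum-DoF available with current state information. That logarithmic loss is unavoidable.

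The exact region for general parameters remains open, as do unequal numbers of antennas and correlated activity. Our scheme also assumes that every node learns the whole past state, which takes a number of bits per slot independent of $\rho$. The upper bounds remain valid with less state information, but we do not know how much of it the scheme needs.

## Appendix

### A. Proof of Lemma 3

We follow the construction of [10]–[12]. Let $h_{uv}$ be the gain from transmit antenna $u$ to receive antenna $v$ at a different node. There are $e=K(K-1)M^2$ such gains.

Split stream $\sigma$ into substreams $\omega=(\sigma,a)$ with $a\in[M]$. The listeners of $\omega$ are the $a$-th antennas of the nodes in $\mathcal G_\sigma$. Each antenna listens to at most one substream.

Introduce auxiliary complex variables $\tilde h_{uv}$ and $\gamma_\omega$. Let $h^\omega$ be the list of all gains, with $h_{uv}$ replaced by $\tilde h_{uv}$ whenever $v$ listens to $\omega$. Let $\mathcal M_\omega(t)$ consist of $\gamma_\omega$ times each monomial in $h^\omega$ with all exponents in $\{0,\dots,t-1\}$. This set has $t^e$ elements. Antenna $u$ sends
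$$\xi\sum_\omega\ \sum_{f\in\mathcal M_\omega(t)}a_{u,f}\,f,\qquad a_{u,f}\in\{0,\dots,Q-1\}.$$
The $\sigma$-th packet of a node consists of its $M^2t^e$ digits on the substreams of $\sigma$.

Suppose that $v$ listens to $\omega$ and that its node hears at most $L$ nodes. The digits of $\omega$ arrive along the monomials $h_{uv}f$. These are distinct for distinct pairs $(u,f)$, because no $f\in\mathcal M_\omega(t)$ contains a gain into $v$. Every other substream $\omega'$ arrives along monomials in $\mathcal M_{\omega'}(t+1)$, whichever senders are heard. The factors $\gamma_\omega$ keep different substreams apart.

The noiseless output is thus $\xi$ times an integer combination of at most $D=M(L+m)(t+1)^e$ distinct monomials. Its coefficients are at most $KMQ$, and each desired digit is one of them.

By Lemma 2 and Fubini's theorem, for almost all $h$ we can fix the auxiliary variables so that the Diophantine bound holds for all these sets of monomials. There are only countably many choices of the parameters, so a single null set suffices.

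Take $Q=\lfloor\rho^{1/(D+2)}\rfloor$ and $\xi=c\sqrt\rho/Q$, where $c>0$ is small enough for the power constraint. The minimum distance between noiseless outputs is at least a positive constant times $\sqrt\rho\,Q^{-(D+1)/2}$, which tends to infinity. Nearest-point decoding therefore succeeds with probability tending to one.

As $\rho\to\infty$, the packet size tends to $M^2t^e/(D+2)$. This tends to $M/(L+m)$ as $t\to\infty$. ∎

### B. Proof of Lemma 6

For $b\in\{1,2,4,\dots\}$, let *class* $b$ consist of the nodes with $1/(2b)<\beta_j\le1/b$. By (1), the classes cover all nodes with $\beta_j>0$. The *level* of node $j$ is the integer $\log\hat\tau_j$.

*Full groups.* From each class $b$ and each level, remove groups of exactly $2^{4b}$ nodes as long as possible. Each has cost at most $(1+4b\ln2)/b\le4$. A node in class $b$ satisfies
$$\varphi(\beta_j)\ge \frac{e^{-2b}}{2b}\ge2^{-4b}.$$
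By (2), there are at most $\nu$ full groups, so their total cost is at most $4\nu$.

*Remaining nodes.* Fix a class $b$. Suppose that $n_x$ of its nodes remain at level $x$, where $1\le n_x<2^{4b}$. Associate with this level the integer interval
$$I_x=\{x,\dots,x+\lfloor\log n_x\rfloor\}.$$
Let $\mathcal U_b$ be the union of these intervals. Split $\mathcal U_b$ into maximal runs of consecutive integers. Cut each run into segments of $4b$ integers, the last of which may be shorter. For each segment, form a group from the remaining nodes whose levels lie in it, if there are any.

Consider a run of $R$ integers, and put $y=\min\{R,4b\}$. Each segment and each interval $I_x$ in this run has at most $y$ elements, so $n_x<2^y$. If the segment of a group $g$ starts at $x_0$, then
$$\hat\tau(g)<2^y\cdot2^{x_0+y}\qquad\text{and}\qquad\hat\tau_{\min}(g)\ge2^{x_0}.$$
Hence $k(g)\le2^{2y}$ and $\operatorname{cost}(g)\le3y/b\le12$.

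Since $y\lceil R/(4b)\rceil\le2R$, the groups of the run have total cost at most $6R/b$. For $u\in\bigcup_b\mathcal U_b$, let $b(u)$ be the smallest $b$ with $u\in\mathcal U_b$. The total cost of all groups of remaining nodes is at most
$$6\sum_b\frac{|\mathcal U_b|}b\le12\sum_u\frac1{b(u)}. \tag{13}$$

*Use of (3).* Each such $u$ lies in an interval $I_x$ of class $b(u)$. We can therefore choose a set $J_u$ of $2^{u-x}$ nodes of this class and level, for which $\hat\tau(J_u)=2^u$.

Fix a parity. List the sets $J_u$ for $u$ of that parity in increasing order of $u$, omitting nodes that have already appeared. The sets preceding $J_u$ have total $\hat\tau$ at most $2^u/3$. The new nodes of $J_u$ thus have total $\tau$ at least $\frac23\,2^u$. Their denominators in (3) are at most $\frac83\,2^u$, and their loads exceed $1/(2b(u))$. They therefore contribute at least $1/(8b(u))$ to (3).

Adding the two parities gives $\sum_u1/b(u)\le16\nu$. So (13) is at most $192\nu$.

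*Light sets.* Finally, split every group into light sets. This increases the number of sets by at most $p\mu\le\nu$. Each resulting set costs no more than the group it came from, and hence at most $12$. The total cost is at most $(4+192+12)\nu=208\nu$. ∎
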